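\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{One experiment determines the rate and the kernel\\ in the general fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the fragmentation equation
\[
\partial_t f(t,x)=-B(x)f(t,x)+\int_x^\infty k(y,x)B(y)f(t,y)\,dy,
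\]
we ask whether the evolution of one size distribution determines the rate $B$ and the kernel $k$. Doumic, Escobedo and Tournus proved uniqueness for a power law rate and a self-similar kernel. We prove it with neither assumption. Suppose that $B$ is increasing, and that $B'$ and the restriction of $k$ to a neighbourhood of the diagonal are Dini continuous. Take any bounded, compactly supported, nonnegative initial datum, and observe the solution during an arbitrarily short time in an arbitrary window of sizes. Then $B(y)$ and $k(y,x)$ are determined in that window, for almost every parent size $y$ present in the sample. We also give a reconstruction procedure and, in H\"older classes, a logarithmic stability estimate with the exact range of exponents. Uniqueness can fail for decreasing rates, for kernels that are merely bounded at the diagonal, and for finitely many observation times. The main step is to prove that the snapshots of a nonnegative solution span a dense subspace of $L^1$.
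\end{abstract}

\section{Introduction}

This article is concerned with identifying both coefficients of the continuous fragmentation equation when no functional form is prescribed for either of them. The question arises in grinding, in droplet breakup, and in the breakage of amyloid fibrils~\cite{XR}. In such experiments the particles cannot be followed one by one. One records the size distribution of a sample at successive times, in the range of sizes that the instrument can see. From this one would like to deduce how often a particle of size $y$ breaks (the \emph{rate}) and into which pieces (the \emph{kernel}).

Doumic, Escobedo and Tournus~\cite{DET} stated this question for the general equation and treated the case $B(x)=\alpha x^\gamma$, $k(y,x)=y^{-1}k_0(x/y)$. They showed that the long-time profile determines $(\alpha,\gamma,k_0)$, and they recovered $k_0$ by Mellin inversion. The use of self-similarity for this purpose goes back to Ramkrishna~\cite{Ram}; see~\cite{HPRT} for a statistical study of a related growth-fragmentation model. The inversion in~\cite{DET} involves very small and very large sizes, which are not observable. Its authors therefore turned in~\cite{DET2} to short-time data, for a known power law rate and a self-similar kernel. They obtained approximations of $k_0$ when the initial datum is close to a Dirac mass, and of its Mellin transform for general data.

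Much less is known without self-similarity. The unknown is then a function of two variables and the Mellin transform is of no help. The problem linearised around a constant kernel is solved in~\cite{AD}, a least squares method is analysed in~\cite{MBB}, and algorithms exist for finitely many size classes~\cite{BD}. We know of no uniqueness theorem for the general continuous equation. Such a theorem is needed if the power law and self-similarity are to be tested against data instead of being assumed.

Two other lines of work are related to our method. A finite linear system of differential equations is determined by one trajectory exactly when this trajectory spans the state space, that is, when the initial datum is a cyclic vector~\cite{SRS,QXSW}; the span of the snapshots plays a similar role for partial differential equations~\cite{HZZ}. We follow this principle, and the difficulty is to prove cyclicity. Our generator is a multiplication operator plus a Volterra operator. For special kernels, the functional calculus and the cyclic vectors of such operators were studied by Kantorovitz~\cite{Kan} and Waterman~\cite{Wat}, and conditions for similarity to the multiplication operator are given in~\cite{HM}. Our proof needs neither an explicit model nor a similarity. It uses the positivity of the kernel and of the datum.

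\subsection{Assumptions, notations and the direct problem}

We study
\begin{equation}\label{eq:frag}
\partial_t f(t,x)=-B(x)f(t,x)+\int_x^\infty k(y,x)B(y)f(t,y)\,dy,\qquad f(0,x)=f_0(x).
\end{equation}
For each $y$, the distribution of the fragments $k(y,dx)$ is a nonnegative measure on $(0,y)$, which depends measurably on $y$. Conservation of mass reads $\int x\,k(y,dx)=y$, but our theorems do not require it.

Let $L$ be an upper bound for the initial sizes. We consider the solution that vanishes for $x>L$. Since sizes only decrease, \eqref{eq:frag} is a closed equation on $X=[a,L]$ for every $0<a<L$. We fix such an $a$, write $\|\cdot\|_p$ for the norm of $L^p=L^p(X)$, and restrict all measures to $X$. A function is \emph{Dini continuous} if it has a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(v)\,dv/v<\infty$. H\"older functions are Dini continuous. We call $(B,k,f_0)$ \emph{admissible} if the following holds.

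\begin{enumerate}[label=Hyp-\arabic*,leftmargin=*]
\item\label{h1} On $X$, the rate $B$ is positive and of class $C^1$, and $B'$ is positive and Dini continuous.
\item\label{h2} There is $C$ such that $k(y,X)\le C$ for all $y\in X$, and $\int_X k(y,E)\,dy\le C|E|$ for all Borel sets $E\subset X$.
\item\label{h3} For some $\ell_0>0$, the measure $k(y,dx)$ has a density $k(y,x)$ in the strip $0\le y-x\le\ell_0$, and this density is Dini continuous on the closed strip.
\item\label{h4} The datum $f_0$ is nonnegative, bounded on $X$, and zero for $x>L$.
\end{enumerate}

Away from the diagonal the kernel may have atoms or singular parts, and it may vanish anywhere. The assumptions hold for every nonnegative H\"older kernel on $\Delta=\{(y,x):a\le x\le y\le L\}$. They also hold for $B=\alpha x^\gamma$ with $\alpha,\gamma>0$ and for any self-similar kernel built on a finite measure $k_0$ with a Dini continuous density near $1$. Splitting into two equal halves is one example.

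Let $Ku$ be the density of the measure $\int_X u(y)B(y)k(y,\cdot)\,dy$. By \ref{h2}, $K$ is a positive bounded operator on $L^1$ and on $L^\infty$. We set
\[
H=B-K,\qquad\text{so that}\qquad f(t)=e^{-tH}f_0\quad\text{on }X.
\]
In particular $f$ is an entire function of $t$. For $c>\max B$, all the terms of the series $f(t)=e^{-ct}\sum_n t^n(c-H)^nf_0/n!$ are nonnegative. Hence the set of \emph{visited sizes}
\[
\cS=\{x\in X: f(t,x)>0\}
\]
does not depend on $t>0$, up to null sets. It can be read from the data. The values of $B(y)$ and $k(y,\cdot)$ for $y\notin\cS$ do not enter the equation.

\subsection{Formulation of the inverse problem}

We are given one sample, whose initial distribution we do not choose, and a window of observable sizes $(a,b)$ with $b\le L$. Particles larger than $b$ may be present. They are not seen, but their fragments enter the window.

\begin{center}
\begin{minipage}{0.85\textwidth}
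{\bf Inverse Problem (IP):} Do the values of $f(t,x)$ for $x\in(a,b)$ and $t$ in a short interval determine the function $B(y)$ and the measures $k(y,\cdot)$ on $[a,y)$, for the visited sizes $y\in(a,b)$? If they do, how stable is this determination?
\end{minipage}
\end{center}

We prove uniqueness in Theorem~\ref{th:uniq}, give a reconstruction in Theorem~\ref{th:rec}, and describe the stability in Theorem~\ref{th:stab}.

\section{Main results}

\subsection{Formulation of the equation in spectral coordinates}\label{sec:coord}

It is convenient to label a particle by its rate $\xi=B(x)$. The change of variable $u(x)\,dx=\hat u(\xi)\,d\xi$ preserves positivity and the $L^1$ norm, and is an isomorphism of the $L^\infty$ spaces. Keeping the letters $x,y,a,L,X$ for the new variable, we get
\begin{equation}\label{eq:normal}
H=x-K,\qquad Ku(x)\,dx=\int_X u(y)\,\beta(y,dx)\,dy .
\end{equation}
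We call this the \emph{normal form}. The kernel $\beta$ satisfies \ref{h2} and \ref{h3}, since near the diagonal its density is $B(y)k(y,x)/B'(x)$ in the old variables. We write $\omega$ for its modulus of continuity in the maximum norm, and $\kappa(x)=\beta(x,x)\ge0$.

\begin{proposition}\label{pr:calc}
Assume \ref{h1}--\ref{h3}. The map $h\mapsto h(H)$ extends from polynomials to an algebra homomorphism from $C^\infty(\R)$ to the bounded operators on $L^1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is an integer $M$ such that $\|h(H)\|\le C_I\|h\|_{C^{M+3}(I)}$ for every compact interval $I$ that contains $B(X)$ in its interior.
\item If $p\in X$ and $h\in C_c^\infty((-\infty,B(p)))$, then $h(H)u=0$ on $(p,L]$ for every $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:volt} and~\ref{le:res} in Appendix~\ref{app:res}, the spectrum of $H$ lies in $B(X)$, and $\|(H-z)^{-1}\|\le C|\Im z|^{-M-1}$ near this interval. We may therefore use the Dyn'kin--Helffer--Sj\"ostrand calculus~\cite{Dyn,Dav}. For an operator with these two properties and $h\in C_c^\infty(\R)$, it is defined by
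\begin{equation}\label{eq:HS}
h(H)=\frac1\pi\int_\C\bar\partial h^\sharp(z)\,(H-z)^{-1}\,dA(z),
\end{equation}
where $dA$ is the area measure and $h^\sharp\in C_c^\infty(\C)$ is any extension of $h$ with $\bar\partial h^\sharp=O(|\Im z|^{M+2})$. The result does not depend on the extension, is multiplicative in $h$, and vanishes if $h=0$ near the spectrum. A cutoff then defines $h(H)$ for all smooth $h$, and Stokes' formula gives the usual value for polynomials.

Take $h^\sharp(s+i\tau)=\phi(\tau)\sum_{j\le M+2}h^{(j)}(s)(i\tau)^j/j!$, where $\phi\in C_c^\infty((-1,1))$ equals $1$ near $0$. This gives (i). It also gives (ii), because $\one_{x>p}(H-z)^{-1}u$ is holomorphic for $\Re z<B(p)$ by Lemma~\ref{le:volt}(ii).
\end{proof}

\subsection{Uniqueness of the rate and of the kernel}

\begin{theorem}[Uniqueness]\label{th:uniq}
Let $(B,k,f_0)$ and $(\tilde B,\tilde k,\tilde f_0)$ be admissible, with solutions $f$ and $\tilde f$, and let $a<b\le L$. Suppose that $f(t)=\tilde f(t)$ on $(a,b)$ for all $t$ in some bounded infinite set. Then, for almost every $y\in\cS\cap(a,b)$,
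\[
B(y)=\tilde B(y)\qquad\text{and}\qquad k(y,\cdot)=\tilde k(y,\cdot)\ \text{ on }[a,y).
\]
If $b=L$, it is enough that $\tilde B$ be bounded and measurable and that $\tilde k$ satisfy \ref{h2}.
\end{theorem}

Neither the coefficients nor the initial data are assumed to agree above the window. If the sample contains all the sizes of the window, the rate and the kernel are determined throughout it. If the hypotheses and the observation hold for every $a>0$, the whole measure $k(y,\cdot)$ is determined. The proof is in Section~\ref{sec:uniq}.

The next proposition, proved in Appendix~\ref{app:ex}, shows that none of the three main hypotheses can be dropped.

\begin{proposition}\label{pr:ex}
Even for $b=L$ and $\cS=X$, uniqueness can fail in each of the following situations.
\begin{enumerate}[label=(\roman*)]
\item The rates are decreasing, all the coefficients are analytic, and all times are observed.
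\item $B(x)=\tilde B(x)=x$, the kernels have bounded densities that are discontinuous at the diagonal, and all times are observed.
\item Both triplets are admissible, and any prescribed finite set of times is observed.
\end{enumerate}
\end{proposition}

\subsection{Reconstruction of the rate and of the kernel}

We identify $L^1(\cS)$ with the space of functions in $L^1$ that vanish outside $\cS$.

\begin{theorem}[Completeness of the snapshots and reconstruction]\label{th:rec}
Let $(B,k,f_0)$ be admissible and let $t_1,t_2,\dots$ be a bounded sequence of distinct times.
\begin{enumerate}[label=(\roman*)]
\item The closed linear span of the functions $f(t_i)$ is $L^1(\cS)$.
\item Given $\sigma\in L^1(\cS)$, let $\alpha_1^n,\dots,\alpha_n^n$ minimise $e_n=\|\sigma-\sum_{i\le n}\alpha_i^nf(t_i)\|_1$. Then $e_n\to0$ and
\[
\Big\|H\sigma+\sum_{i\le n}\alpha_i^n\,\partial_tf(t_i)\Big\|_1\le\|H\|\,e_n .
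\]
\item For almost every $y\in\cS$, in the sense of weak convergence of measures on $X$,
\[
B(y)\big(\delta_y-k(y,\cdot)\big)=\lim_{r\to0}H\Big(\frac1{2r}\one_{\cS\cap(y-r,y+r)}\Big).
\]
\end{enumerate}
\end{theorem}

Thus a nearly monodisperse experiment, as advocated in~\cite{DET2}, can be simulated at any visited size by combining snapshots of an arbitrary experiment. The coefficients $\alpha_i^n$ and the residual $e_n$ are computed from the data on $X$ alone.

The solvable case $B(x)=x$, $k=2/y$ of~\cite{ZM} shows why positivity matters. There $f(t)=(e^{-tx}F_0)''$ with $F_0(x)=\int_x^L(y-x)f_0(y)\,dy$, so that $h(H)f_0=(hF_0)''$. To reach a target $\sigma=\Sigma''$ one takes $h=\Sigma/F_0$, and the division is possible because $f_0\ge0$. In the general case we construct a substitute for $F_0$ on each short interval of sizes and control its zeros in a complex disc. This step is the counterpart of the nonvanishing of the Mellin transform in~\cite{DET}.

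\subsection{Stability}

Fix $0<\theta\le1$, $A>1$, $T>0$ and $a<b_1<b\le L$. Let $\cC$ be the class of admissible triplets for which $k$ has a density on $\Delta$ and
\[
\|B\|_{C^{1,\theta}(X)},\ \|k\|_{C^{0,\theta}(\Delta)},\ \|f_0\|_{C^{0,\theta}(X)}\le A,\qquad
B,\,B'\ge A^{-1}\text{ on }X,\qquad f_0\ge A^{-1}\text{ on }[a,b].
\]

\begin{theorem}[Sharp logarithmic stability]\label{th:stab}
For every $0<\theta'<\theta$ there is $C$ such that any two triplets of $\cC$ with $\cE:=\|f-\tilde f\|_{L^1((0,T)\times(a,b))}\le1/2$ satisfy
\begin{equation}\label{eq:stab}
\int_a^{b_1}|B-\tilde B|\,dy+\int_a^{b_1}\!\!\int_a^y|k-\tilde k|\,dx\,dy\le C\,|\log\cE|^{-\theta'} .
\end{equation}
This is false for $\theta'=\theta$, even with $\tilde B=B$ and $\tilde f_0=f_0$, as soon as $\cC$ contains a triplet with $\min_\Delta k>0$ and $\|k\|_{C^{0,\theta}}<A$.
\end{theorem}

The proof is in Section~\ref{sec:stab}.

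\section{Proof of Theorems~\ref{th:uniq} and~\ref{th:rec}: uniqueness and reconstruction}\label{sec:uniq}

Both theorems follow from one approximation result.

\begin{proposition}\label{pr:approx}
Let $(B,k,f_0)$ be admissible, $p\in X$ and $\Lambda>B(p)$. Every $\sigma$ with $|\sigma|\le f_0$ and $\sigma=0$ on $(p,L]$ is a limit in $L^1$ of functions $h(H)f_0$ with $h\in C_c^\infty((-\infty,\Lambda))$.
\end{proposition}

We prove it in the normal form \eqref{eq:normal}. The constants $C$ depend only on $|X|$, $\ell_0$, $\omega$, the bounds on $\beta$, and $\|f_0\|_\infty$. The integer $M$ is that of Lemma~\ref{le:volt}. Functions are extended by zero beyond $L$.

\subsection{Reduction to a short interval of sizes}

Let $\lambda\in X$, let $r>0$ be small, and put $J=X\cap[\lambda-r,\lambda+r]$. For $u\in L^\infty$ and $|z-\lambda|<r$, let $q=Q_zu$ be the solution, given by Lemma~\ref{le:volt}(i), of
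\begin{equation}\label{eq:Q}
q=u+K\Big(\one_{y>\lambda+r}\,\frac{q}{y-z}\Big),\qquad\text{and set}\qquad N_u(z)=\frac1{|J|}\int_Jq\,dx .
\end{equation}
Both depend linearly on $u$ and holomorphically on $z$. On $J$, the function $q$ counts the particles that start in $J$ or enter it from above, with the weight $e^{zt}$ for an entry at time $t$.

The function $\rho=\one_{x>\lambda+r}\,q/(x-z)$ satisfies $(H-z)\rho=u-\one_{x\le\lambda+r}\,q$. Hence, for nonreal $z$,
\begin{equation}\label{eq:sweep}
(H-z)^{-1}u=(H-z)^{-1}(\one_Jq)+\Big[\rho+(H-z)^{-1}(\one_{x<\lambda-r}\,q)\Big].
\end{equation}
By Lemma~\ref{le:volt}(ii), the bracket is holomorphic in the whole disc $|z-\lambda|<r$. So only $\one_Jq$ contributes to \eqref{eq:HS} when $h^\sharp$ is supported in this disc.

In general $q$ is as large as a negative power of $r$. The first lemma shows that a single number, its mean on $J$, is responsible for this growth.

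\begin{lemma}\label{le:mode}
There are $r_0,C>0$ such that, for $\lambda\in X$, $r\le r_0$, $|z-\lambda|\le r/2$ and $u\in L^\infty$,
\[
\|Q_zu\|_{L^\infty(x\ge\lambda-r)}\le C\big(\|u\|_\infty+|N_u(z)|\big).
\]
\end{lemma}

\begin{proof}
Write $q=Q_zu$, $\bar q=\|q\|_{L^\infty(x\ge\lambda-r)}$ and $\kappa=\kappa(\lambda)$. For $y\ge\lambda+r$ we have
\begin{equation}\label{eq:comp}
\tfrac12(y-\lambda)\le|y-z|\le\tfrac32(y-\lambda).
\end{equation}
Let $r\le\ell\le\ell_0/2$. If $\lambda-r\le x<y$ and $\lambda+r<y\le\lambda+\ell$, then $|\beta(y,x)-\kappa|\le\omega(y-\lambda)$. Therefore \eqref{eq:Q} reads, on $X\cap[\lambda-r,\lambda+\ell]$,
\begin{equation}\label{eq:dec}
q=u+K\big(\one_{y>\lambda+\ell}(H-z)^{-1}u\big)+\kappa W+e,\qquad
W(x)=\int_{\max(x,\lambda+r)}^{\lambda+\ell}\frac{q(y)}{y-z}\,dy,
\end{equation}
with
\[
|e|\le\Omega(\ell)\,\bar q,\qquad \Omega(\ell)=2\int_0^\ell\frac{\omega(v)}v\,dv .
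\]
For $x>\lambda+\ell$, Lemma~\ref{le:volt}(i) gives $|q|\le C_\ell\|u\|_\infty$. So on $X\cap[\lambda-r,\lambda+\ell]$ we have $q=F+\kappa W$, where
\[
\bar F:=\sup|F|\le C_\ell\|u\|_\infty+\Omega(\ell)\bar q .
\]
The function $W$ is constant on $J$. Taking the mean over $J$ gives $\kappa|W(\lambda+r)|\le|N_u(z)|+\bar F$.

To the right of $J$ we have $W'=-(F+\kappa W)/(x-z)$, that is, $\big((x-z)^\kappa W\big)'=-(x-z)^{\kappa-1}F$. We integrate from $\lambda+r$ upwards. If $\kappa>0$, \eqref{eq:comp} gives
\[
\kappa|W(x)|\le C\kappa|W(\lambda+r)|+C\bar F\,\frac{\kappa}{(x-\lambda)^\kappa}\int_\lambda^x(y-\lambda)^{\kappa-1}dy
\le C\big(|N_u(z)|+\bar F\big).
\]
The final bound is trivial if $\kappa=0$, and $C$ does not depend on $\ell$. Hence $\bar q\le C|N_u(z)|+C_\ell\|u\|_\infty+C\Omega(\ell)\bar q$. We fix $\ell$ with $C\Omega(\ell)\le1/2$ and take $r_0=\min(\ell,1/2,|X|/2)$.
\end{proof}

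\subsection{A Harnack inequality}

We want to cancel the mean $N_\sigma$ against a multiple of $N:=N_{f_0}$, so we have to divide by $N$ at complex points. This is where positivity is used. It will be essential that the constant below is only logarithmic in $\nu$.

\begin{lemma}\label{le:harnack}
For $\lambda\in X$, $r\le r_0$, $0<\nu\le1/2$ and real $s$ with $|s-\lambda|\le r/2$,
\[
0\le N'(s)\le\frac{C|\log\nu|}{r}\big(\nu+N(s)\big).
\]
\end{lemma}

\begin{proof}
By the Neumann series for \eqref{eq:Q}, $N(s)$ is the total mass of a positive measure $\Pi$ on the finite sequences $y_1>\dots>y_n>\lambda+r$. The empty sequence has mass $|J|^{-1}\int_Jf_0$, and on sequences of length $n\ge1$,
\begin{equation}\label{eq:paths}
d\Pi=\frac{f_0(y_1)\,dy_1\,\beta(y_1,dy_2)\cdots\beta(y_{n-1},dy_n)\,\beta(y_n,J)}{|J|\,(y_1-s)\cdots(y_n-s)} .
\end{equation}
For $v\ge r$, let $n_v$ be the number of indices $i$ with $y_i\le\lambda+v$. Then
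\begin{equation}\label{eq:Nprime}
0\le N'(s)=\int\sum_i\frac1{y_i-s}\,d\Pi\le2\int\sum_i\frac1{y_i-\lambda}\,d\Pi
=2\int_r^\infty\Big(\int n_v\,d\Pi\Big)\frac{dv}{v^2}.
\end{equation}

We first bound an exponential moment of $n_v$. The integral $\int2^{n_v}d\Pi$ is the mean over $J$ of the solution $q^*\ge0$ of \eqref{eq:Q} with $u=f_0$, $z=s$, and with the factor $1/(y-s)$ doubled for $y\le\lambda+v$. Let $q=Q_sf_0\ge0$. Then $q^*=q$ for $x>\lambda+v$. Put $p=\lambda-2r$, so that $y-p\le6(y-s)$ for $y\ge\lambda+r$. By positivity,
\[
q^*\le q+12\,K\Big(\one_{\lambda+r<y\le\lambda+v}\,\frac{q^*}{y-p}\Big)\qquad\text{on }X\cap[\lambda-r,\lambda+v].
\]
On this interval $r\le x-p\le3v$. We multiply by $(x-p)^M$ and apply Lemma~\ref{le:volt}(iii) in $L^\infty$, and then Lemma~\ref{le:mode}. This gives
\[
\int2^{n_v}d\Pi\le2(3v/r)^M\|q\|_{L^\infty(x\ge\lambda-r)}\le C(v/r)^M\big(1+N(s)\big).
\]

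Now add a mass $\nu$ at the empty sequence, where $n_v=0$, and normalise. Since $(1+N)/(\nu+N)\le1/\nu$, Jensen's inequality yields
\[
\frac{\log2}{\nu+N(s)}\int n_v\,d\Pi\le\log\frac{\nu+\int2^{n_v}d\Pi}{\nu+N(s)}\le\log\frac C\nu+M\log\frac vr .
\]
Inserting this in \eqref{eq:Nprime} proves the lemma.
\end{proof}

\begin{lemma}\label{le:c}
There is $C_*$ with the following property. Let $0<\nu\le1/2$, $\Gamma=C_*|\log\nu|$, $r=\Gamma\eps\le r_0$ and $|\sigma|\le f_0$. Then
\[
c(z)=\frac{N_\sigma(z)}{\nu+N(z)}
\]
is holomorphic in the disc $|z-\lambda|<2\eps$, and $|c|\le3$ there. The function $q_z=Q_z(\sigma-c(z)f_0)$ satisfies
\[
\|q_z\|_{L^\infty(x\ge\lambda-r)}\le C,\qquad\Big|\frac1{|J|}\int_Jq_z\Big|\le3\nu .
\]
\end{lemma}

\begin{proof}
For $C_*$ large we have $\Gamma\ge4$, and Lemma~\ref{le:harnack} gives $\nu+N(\lambda+2\eps)\le\frac32(\nu+N(\lambda))$. By \eqref{eq:paths}, the Taylor coefficients of $N$ at $\lambda$ are nonnegative and dominate the moduli of those of $N_\sigma$. Hence, in the disc,
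\[
|N(z)-N(\lambda)|\le N(\lambda+2\eps)-N(\lambda)\le\tfrac12(\nu+N(\lambda)),\qquad
|N_\sigma(z)|\le\tfrac32(\nu+N(\lambda)).
\]
So $|\nu+N(z)|\ge\frac12(\nu+N(\lambda))$ and $|c|\le3$. The mean of $q_z$ on $J$ is $N_\sigma-cN=\nu c$. Lemma~\ref{le:mode} gives the remaining bound.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:approx}}\label{sec:glue}

{\bf First step. Construction of $h$.}
Fix $\nu$, and let $\Gamma$ and $r=\Gamma\eps$ be as in Lemma~\ref{le:c}, with $\eps$ small and $|X|/\eps$ an integer. Choose $\chi\in C_c^\infty((-1,1))$ whose integer translates sum to $1$. For $0\le j\le|X|/\eps$, put
\[
\lambda_j=a+j\eps,\qquad h_j(s)=\chi\big((s-\lambda_j)/\eps\big),\qquad \D_j=\{|z-\lambda_j|<2\eps\}.
\]
Then $\sum_jh_j=1$ near $X$. Rescaling an extension of $\chi$ gives extensions $h_j^\sharp\in C_c^\infty(\D_j)$ with
\begin{equation}\label{eq:dbar}
|\bar\partial h_j^\sharp(z)|\le C\eps^{-1}\big(|\Im z|/\eps\big)^{M+2}.
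\end{equation}
Let $J_j$, $c_j$ and $q_{j,z}$ be the objects of Lemma~\ref{le:c} for $\lambda=\lambda_j$, and define
\begin{equation}\label{eq:h}
h=\sum_jc_jh_j .
\end{equation}
If $\lambda_j-r>p$, then $N_\sigma=0$ and $c_j=0$. Thus $\supp h\subset(-\infty,p+2r]$, which lies in $(-\infty,\Lambda)$ for small $\eps$.

Since $c_j$ is holomorphic, $c_jh_j^\sharp$ may be used as the extension of $c_jh_j$ in \eqref{eq:HS}. We apply \eqref{eq:sweep} with $u=\sigma-c_j(z)f_0$. The holomorphic terms integrate to zero, so
\begin{equation}\label{eq:err}
\sigma-h(H)f_0=\sum_j\frac1\pi\int_{\D_j}\bar\partial h_j^\sharp(z)\,(H-z)^{-1}\big(\one_{J_j}q_{j,z}\big)\,dA(z).
\end{equation}
For $z\in\D_j$, the interval $J_j$ lies to the left of $\Re z+2r$. Lemma~\ref{le:res} gives
\begin{equation}\label{eq:resJ}
\big\|(H-z)^{-1}(\one_{J_j}q_{j,z})\big\|_1\le\frac C{|\Im z|}\Big(\frac r{|\Im z|}\Big)^M\|q_{j,z}\|_{L^1(J_j)} .
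\end{equation}
Write $\osc_jv$ for the $L^1(J_j)$ distance between $v$ and its mean on $J_j$. Each point belongs to at most $C\Gamma$ of the intervals $J_j$. From \eqref{eq:dbar}, \eqref{eq:err}, \eqref{eq:resJ} and Lemma~\ref{le:c} we obtain
\begin{equation}\label{eq:total}
\|\sigma-h(H)f_0\|_1\le C\Gamma^{M+1}\nu+C\Gamma^M\sum_j\sup_{z\in\D_j}\osc_jq_{j,z}.
\end{equation}

\medskip\noindent
{\bf Second step. The last sum tends to zero with $\eps$, for fixed $\nu$.}
For $v\in L^1$ we have $\sum_j\osc_jv\le C\Gamma\|v\|_1$, and this sum tends to zero if $v$ is continuous. It therefore tends to zero for every $v\in L^1$. Using finite nets, we deduce that
\begin{equation}\label{eq:compact}
\sum_j\sup_{v\in\mathcal V}\osc_jv\longrightarrow0\qquad\text{for every compact set }\mathcal V\subset L^\infty .
\end{equation}
Fix $0<\ell\le\ell_0/4$ and let $\eps$ be so small that $r\le\ell$. Choose $\ell_j\in[\ell,2\ell)$ with $\lambda_j+\ell_j\in\ell\Z$, and decompose $q_{j,z}$ by \eqref{eq:dec} with $\ell_j$ in place of $\ell$. On $J_j$ the term $\kappa W$ is constant, and $|e|\le C\Omega(2\ell)$ by Lemma~\ref{le:c}. The sum of the other two terms has the form
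\[
(\sigma-cf_0)+K\big(\one_{y>p'}(H-z)^{-1}(\sigma-cf_0)\big).
\]
Here $|c|\le3$, the point $p'$ belongs to a fixed finite subset of $\ell\Z$, and $z$ satisfies $|z-p'|\le3\ell$ and $\Re z\le p'-\ell/2$. By Lemma~\ref{le:volt}(ii), these functions form a compact subset of $L^\infty$ that does not depend on $\eps$. By \eqref{eq:compact}, the upper limit of the sum in \eqref{eq:total} is at most $C\Gamma\Omega(2\ell)$. Since $\ell$ is arbitrary, it is zero.

\medskip
We have proved that $\limsup_{\eps\to0}\|\sigma-h(H)f_0\|_1\le C\nu|\log\nu|^{M+1}$. This tends to zero with $\nu$, and the proposition follows. \qed

\subsection{End of the proofs}

We return to the original size variable. The function $f(1)$ satisfies \ref{h4} and is positive almost everywhere on $\cS$. We apply Proposition~\ref{pr:approx} with $f(1)$ as the datum.

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Let $V\subset L^1(\cS)$ be the closed span of the $f(t_i)$. By analyticity, a continuous linear form that vanishes on $V$ vanishes on $f(t)$ for all $t$, hence on every $H^nf(1)$. So $V$ contains $h(H)f(1)$ for all polynomials $h$, and for all smooth $h$ by Proposition~\ref{pr:calc}(i). By Proposition~\ref{pr:approx}, it contains every $\sigma$ with $|\sigma|\le f(1)$. The multiples of such functions are dense in $L^1(\cS)$. This proves (i), and (ii) follows from $\partial_tf=-Hf$.

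For $\psi\in C(X)$ we have
\[
\int_X\psi\,H\sigma\,dx=\int_X\sigma(y)B(y)\Big(\psi(y)-\int\psi(x)\,k(y,dx)\Big)dy .
\]
Lebesgue's differentiation theorem, applied for $\psi$ in a countable dense set, gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
By analyticity, $f=\tilde f$ on $(a,b)$ for all $t$. In particular the two solutions visit the same sizes in $(a,b)$, and by symmetry we may assume $B(b)\le\tilde B(b)$. Differentiating in time gives
\begin{equation}\label{eq:same}
h(H)f(1)=h(\tilde H)\tilde f(1)
\end{equation}
on $(a,b)$ for all polynomials $h$, hence for all smooth $h$.

Let $h\in C_c^\infty((-\infty,B(b)))$. By Proposition~\ref{pr:calc}(ii), both sides of \eqref{eq:same} vanish on $(b,L]$. They are therefore the same function $v$ on all of $X$. The same argument for the function $s\mapsto sh(s)$ gives $Hv=\tilde Hv$. By Proposition~\ref{pr:approx}, $H\sigma=\tilde H\sigma$ whenever $|\sigma|\le f(1)$ and $\sigma$ vanishes beyond some $p<b$. By density, $H=\tilde H$ on $L^1(\cS\cap(a,b))$.

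The proof of Theorem~\ref{th:rec}(iii) applies to $\tilde H$ as well. For almost every $y\in\cS\cap(a,b)$ it gives
\[
B(y)\big(\delta_y-k(y,\cdot)\big)=\tilde B(y)\big(\delta_y-\tilde k(y,\cdot)\big).
\]
The kernels do not charge the point $y$. Hence $\tilde B(y)=B(y)>0$, and the kernels agree.

If $b=L$, then $(H-\tilde H)f(t)=0$ for all $t$, and Theorem~\ref{th:rec}(i) gives $H=\tilde H$ on $L^1(\cS)$ directly. This argument and the last step use only the boundedness of $\tilde B$ and \ref{h2} for $\tilde k$.
\end{proof}

\section{Proof of Theorem~\ref{th:stab}: stability}\label{sec:stab}

We fix $0<\eta<\theta$. All the constants are now uniform over $\cC$ and may depend on $\eta$. Since the kernels are bounded, $K$ maps $L^1$ into $L^\infty$. In the normal form, the function $\rho=(H-z)^{-1}u$ therefore satisfies
\begin{equation}\label{eq:point}
|\rho(x)|\le\frac{|u(x)|+C\|\rho\|_1}{|x-z|}.
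\end{equation}
So the resolvent is $O(|\Im z|^{-M-2})$ on $C(X)$, and Proposition~\ref{pr:calc}(i) holds on $C(X)$ as well.

\subsection{Two quantitative lemmas}

\begin{lemma}\label{le:quant}
Let $(B,k,f_0)\in\cC$ and let $\eps$ be small enough. Suppose that $|\sigma|\le f_0$, that $\sigma=0$ on $(p,L]$, and that $\sigma$ has Lipschitz constant at most $\eps^{\eta-1}$. Then there is $h\in C_c^\infty(\R)$ such that
\[
\|\sigma-h(H)f_0\|_\infty\le\eps^{\eta/2},\qquad
\|h\|_{C^m}\le C_m\eps^{-m}\ \text{ for all }m,
\]
and $\supp h\subset[B(a)-1,\,B(p)+C\eps|\log\eps|]$.
\end{lemma}

\begin{proof}
We pass to the normal form and decrease $\eps$ by a factor at most two, so that $|X|/\eps$ is an integer. Take the function \eqref{eq:h} with $\nu=\eps$, so that $\Gamma=C_*|\log\eps|$. Its support has been located above, and the bounds on its derivatives follow from $|c_j|\le3$ and Cauchy's estimates.

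By \eqref{eq:Q}, the H\"older continuity of the coefficients and the bound $|q_{j,z}|\le C$, we have for $x,x'\in J_j$
\[
|q_{j,z}(x)-q_{j,z}(x')|\le Cr\eps^{\eta-1}+Cr^\theta+Cr^\theta\int_r^{|X|}\frac{dv}v .
\]
The mean of $q_{j,z}$ on $J_j$ is at most $3\eps$ in modulus. Hence $|q_{j,z}|\le C\Gamma\eps^\eta$ on $J_j$.

For $z\in\D_j$ we have $\eps+|x-\lambda_j|\le5\eps|x-z|/|\Im z|$. So \eqref{eq:resJ} and \eqref{eq:point} give
\[
\big|(H-z)^{-1}(\one_{J_j}q_{j,z})(x)\big|\le C\Big(\frac\eps{|\Im z|}\Big)^{M+2}\frac{\Gamma^{M+2}\eps^\eta}{\eps+|x-\lambda_j|}.
\]
By \eqref{eq:dbar} and \eqref{eq:err},
\[
|\sigma-h(H)f_0|(x)\le C\Gamma^{M+2}\eps^\eta\sum_j\frac\eps{\eps+|x-\lambda_j|}\le C|\log\eps|^{M+3}\eps^\eta .
\]
For small $\eps$ this gives the stated bound in the original variable.
\end{proof}

For two triplets of $\cC$, put $e(x)=\int_0^T|f-\tilde f|(t,x)\,dt$, so that $\cE=\int_a^be(x)\,dx$.

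\begin{lemma}\label{le:data}
Suppose that $\|h\|_{C^m}\le C_m\eps^{-m}$ for all $m$, and let $n=\lceil\eps^{-1-\eta}\rceil$. For small $\eps$ and all $x\in X$,
\[
\big|h(H)f_0-h(\tilde H)\tilde f_0\big|(x)\le C\eps+n^{Cn}e(x).
\]
\end{lemma}

\begin{proof}
Let $I=[-1,A+1]$. By Jackson's theorem on simultaneous approximation~\cite{DL}, for $m>M+3$ there is a polynomial $P$ of degree at most $n$ with $\|h-P\|_{C^{M+3}(I)}\le C_mn^{M+3-m}\|h\|_{C^m}$. For $m$ large, depending on $\eta$, this is at most $C\eps$. We may therefore replace $h$ by $P$.

The coefficients of a polynomial of degree at most $2n$ are bounded by $C^n$ times its $L^1$ norm on a fixed interval, as one sees by expanding it in Legendre polynomials. In particular the coefficients of $P$ are at most $C^n$.

The function $g(t)=(f-\tilde f)(t,x)$ satisfies $|g^{(j)}(0)|\le C^{j+1}$. Its Taylor polynomial of degree $2n$ thus has norm at most $e(x)+C^n/(2n)!$ in $L^1(0,T)$. It follows that
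\[
|g^{(j)}(0)|\le n!\,C^n\Big(e(x)+\frac1{(2n)!}\Big),\qquad j\le n .
\]
Since $(P(H)f_0-P(\tilde H)\tilde f_0)(x)=P(-\partial_t)g(0)$ and $C^nn!/(2n)!\le\eps$ for small $\eps$, the lemma follows.
\end{proof}

\subsection{Proof of the estimate}

By symmetry we assume $B(b)\le\tilde B(b)$. Put $\Phi(y,x)=\tilde B(y)\tilde k(y,x)-B(y)k(y,x)$. For $x\in[a,b_1]$ and continuous $v$, we have $(H-\tilde H)v(x)=\int v\,d\mu_x$, where
\[
\mu_x(dy)=(B-\tilde B)(x)\,\delta_x(dy)+\Phi(y,x)\one_{y>x}\,dy .
\]
We shall bound $V_x(p)=|\mu_x|([a,p])$. Let $m_0=\lceil2/\eta\rceil$, $\gamma=(b-b_1)/(m_0+1)$ and $\eps_1=\eps^{1-\eta}$. Let $b_1\le p\le b-2\gamma$.

Let $\phi_0$ be the mollification at scale $\eps_1$ of $\one_{(x,p)}\sign\Phi(\cdot,x)$. With $w(y)=(1-|y-x|/\eps_1)_+$, set
\[
\phi=(1-w)\phi_0+w\,\sign(B-\tilde B)(x).
\]
Then $|\phi|\le1$, $\phi$ vanishes beyond $p+\eps_1$, and its Lipschitz constant is at most $C/\eps_1$. Let $x+\eps_1<y<p-\eps_1$. Either $\phi(y)=\sign\Phi(y,x)$, or $\Phi(\cdot,x)$ has a zero within distance $\eps_1$ of $y$, in which case $|\Phi(y,x)|\le C\eps_1^\theta$. Therefore
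\begin{equation}\label{eq:test}
V_x(p)\le\int\phi\,d\mu_x+C\eps_1^\theta .
\end{equation}

Since $f_0\ge1/A$ on $[a,b]$, Lemma~\ref{le:quant} applies to $\sigma=\phi/C$. Let $h$ be the function it provides, and put $v=h(H)f_0$ and $\tilde v=h(\tilde H)\tilde f_0$. For small $\eps$, the functions $\sigma$ and $v$ vanish beyond $p+\gamma$, and $\tilde v$ vanishes beyond $b$. We write
\[
(H-\tilde H)v=(Hv-\tilde H\tilde v)-\tilde H(v-\tilde v)
\]
and apply Lemma~\ref{le:data} to $h$ and to $s\mapsto sh(s)$. This gives $|\int v\,d\mu_x|\le C\eps+n^{Cn}(e(x)+\cE)$. Moreover $|\int(\sigma-v)\,d\mu_x|\le\eps^{\eta/2}V_x(p+\gamma)$. By \eqref{eq:test},
\[
V_x(p)\le C\eps^{\eta/2}V_x(p+\gamma)+C\eps^{\theta(1-\eta)}+n^{Cn}\big(e(x)+\cE\big).
\]
We iterate this $m_0$ times, starting from $p=b_1$. Since $V_x\le C$ and $m_0\eta/2\ge1$, we get, after integration in $x$,
\[
\int_a^{b_1}V_x(b_1)\,dx\le C\eps^{\theta(1-\eta)}+n^{Cn}\cE .
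\]
The left side controls that of \eqref{eq:stab}, because $B\ge1/A$ and $\tilde k\le A$. For small $\cE$ we choose $\eps=|\log\cE|^{-1/(1+2\eta)}$, so that $n^{Cn}\le\cE^{-1/2}$. This proves \eqref{eq:stab} with the exponent $\theta(1-\eta)/(1+2\eta)$, which tends to $\theta$ as $\eta\to0$. When $\cE$ is not small, the estimate is trivial.

\subsection{Optimality}\label{sec:opt}

We use a dimension count, in the spirit of Mandache's instability theorem~\cite{Man}. Let $I_1$ and $I_2$ be disjoint open subintervals of $(a,b_1)$, with $I_1$ to the left of $I_2$. Keep $B$ and $f_0$, and let $\tilde k=k+\varphi(y)\zeta(x)$, where $\varphi$ is supported in $I_2$ and $\zeta$ vanishes to the right of $I_1$. Then $g=\tilde f-f$ vanishes to the right of $I_1$, and so
\begin{equation}\label{eq:duh}
\partial_tg=-Hg+m_\varphi(t)\,\zeta,\qquad g(0)=0,\qquad m_\varphi(t)=\int_X\varphi(y)B(y)f(t,y)\,dy .
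\end{equation}

Fix a nonzero $\zeta\in C_c^\infty(I_1)$ with $\int\zeta=\int x\zeta=0$. The perturbation then preserves the number and the mass of the fragments. Let $\phi_1,\dots,\phi_{2n}$ be disjointly supported copies in $I_2$ of a fixed smooth bump, of height $1$ and width $|I_2|/(2n)$. Put
\[
\varphi=c\,n^{-\theta}\sum_i\alpha_i\phi_i,\qquad \alpha\in[-1,1]^{2n}.
\]
For $c$ small and independent of $n$, the triplet $(B,\tilde k,f_0)$ belongs to $\cC$.

The $n$ linear conditions $m_\varphi^{(j)}(0)=0$, $0\le j<n$, define a nonempty compact polytope of vectors $\alpha$. At an extreme point, at least $n$ coordinates are equal to $\pm1$. For this choice the left side of \eqref{eq:stab} is at least $c'n^{-\theta}$. On the other hand $|m_\varphi|\le C^n/n!$ on $[0,T]$, and \eqref{eq:duh} gives $\cE\le C^n/n!$. Hence $|\log\cE|^{-\theta}\le C(n\log n)^{-\theta}$ for large $n$, and \eqref{eq:stab} cannot hold with $\theta'=\theta$. \qed

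\section{Conclusion}

When larger particles break faster, one fragmentation experiment determines the rate and the full kernel on the observed sizes that the sample visits. No power law, no self-similarity and no preparation of the sample are needed. The reason is that the snapshots of any nonnegative solution are complete. The price of this generality is that the stability is only logarithmic, and Theorem~\ref{th:stab} shows that no method can improve on its range of exponents.

Several questions remain. Our proof does not cover kernels that are unbounded at the diagonal, as in some erosion models, or kernels that are continuous there without a Dini modulus. We have also assumed that the initial sizes are bounded, so the theorem of~\cite{DET} on the self-similar profile is not a special case of ours. Finally, a practical use of Theorem~\ref{th:rec} calls for a regularisation of the coefficients $\alpha_i^n$ adapted to sampling noise.

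\section{Appendices}

\subsection{Two lemmas on the resolvent}\label{app:res}

We work in the normal form \eqref{eq:normal}. The \emph{near part} of $\beta$ is its restriction to $y-x\le\ell_0$, which has a bounded density. The rest is the \emph{far part}.

\begin{lemma}\label{le:volt}
The following statements hold both in $L^1$ and in $L^\infty$.
\begin{enumerate}[label=(\roman*)]
\item For any bounded complex function $m$, the equation $q=u+K(mq)$ has a unique solution, given by the Neumann series. Its restriction to $(p,L]$ depends only on the restrictions of $u$ and $m$ to $(p,L]$. This restriction has norm at most $C\|u\|$, where $C$ depends on a bound for $|m|$ on $(p,L]$.
\item The spectrum of $H$ is contained in $X$. The function $\one_{x>p}(H-z)^{-1}u$ extends holomorphically to $\C\setminus[p,L]$. If $u=0$ on $(p,L]$, then $(H-z)^{-1}u$ vanishes there too and extends holomorphically to $\C\setminus[a,p]$.
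\item There is an integer $M$ such that, for all $p\in[a-2,L)$, the operator
\[
v\longmapsto(x-p)^M\,K\big((y-p)^{-M-1}v\big)
\]
has norm at most $1/24$ on functions defined on $X\cap(p,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating $K$ by the weight $e^{\Lambda x}$ multiplies its kernel by $e^{-\Lambda(y-x)}$. The near part then has norm $O(1/\Lambda)$ and the far part has norm $O(e^{-\Lambda\ell_0})$. Taking $\Lambda$ large gives (i), since $K$ only moves mass to the left.

The equation $(H-z)\rho=u$ is equivalent to $q=u+K(q/(y-z))$ for $q=(x-z)\rho$. So (ii) follows from (i), applied on $X$, on $(p,L]$ and on $[a,p]$.

In (iii) the kernel is multiplied by $(x-p)^M(y-p)^{-M-1}$. The integrals of this factor over $x\in(p,y)$ and over $y\in(x,\infty)$ are at most $1/M$, so the near part has norm $O(1/M)$. On the far part the factor is at most $\ell_0^{-1}\exp(-M\ell_0/(|X|+2))$. It remains to take $M$ large.
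\end{proof}

The next lemma says that the resolvent exceeds $C/|\Im z|$ only through the part of the datum that lies to the right of $\Re z$.

\begin{lemma}\label{le:res}
Let $z=s+i\tau$ with $s\in[a-1,L+1]$ and $0<|\tau|\le1$. If $D\ge0$ and $u\in L^1$ vanishes for $x>s+D$, then
\[
\|(H-z)^{-1}u\|_1\le\frac C{|\tau|}\Big(1+\frac D{|\tau|}\Big)^M\|u\|_1 .
\]
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Put $\rho=(H-z)^{-1}u$, $q=(x-z)\rho=u+K\rho$, and $U=(1+D/\tau)^M\|u\|_1$.

\medskip\noindent
{\bf First step. The region $x>s$.}
Let $p=s-\tau$. For $y>s$ we have $|y-z|\ge(y-p)/2$. Hence $|q|\le|u|+2K(\one_{y>s}|q|/(y-p))$ in this region. We multiply by $(x-p)^M$ and use Lemma~\ref{le:volt}(iii). Since $x-p\ge\tau$ in the region, and $x-p\le\tau+D$ where $u\ne0$, we get
\begin{equation}\label{eq:above}
\|q\|_{L^1(x>s)}\le2U,\qquad\|\rho\|_{L^1(x>s)}\le2U/\tau .
\end{equation}

\medskip\noindent
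{\bf Second step. The region $x<s$.}
Assume $s>a$ and let $s_1=\min(s,L)$. Write $K\rho=\kappa W+R\rho$, where $W(x)=\int_x^L\rho$ and $R$ has the signed kernel $\beta(y,dx)-\kappa(x)\one_{x<y}dx$. By the Dini condition, the quantity
\[
\vartheta(\Lambda)=\sup_y\int\frac{e^{-\Lambda(y-x)}}{y-x}\,|R|(y,dx)\le\int_0^{\ell_0}e^{-\Lambda v}\,\frac{\omega(v)}v\,dv+Ce^{-\Lambda\ell_0}
\]
is finite at $\Lambda=0$ and tends to zero as $\Lambda\to\infty$. Put $F=(u+R\rho)/(x-z)$. Then $-W'=\rho=F+\kappa W/(x-z)$, so that
\[
W(x)=E(x,s_1)W(s_1)+\int_x^{s_1}E(x,y)F(y)\,dy,\qquad
E(x,y)=\exp\Big(-\int_x^y\frac{\kappa(w)}{z-w}\,dw\Big).
\]
For $w<s$ we have $\Re\frac1{z-w}\ge\frac1{|z-w|}-\frac\tau{|z-w|^2}$, and the last term has integral at most $\pi/2$. Since $\kappa\ge0$ is bounded, it follows that
\[
|E(x,y)|\le C\exp\Big(-\int_x^y\frac{\kappa(w)}{|z-w|}\,dw\Big),\qquad
\int_a^y\frac{\kappa(x)}{|z-x|}\,|E(x,y)|\,dx\le C .
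\]
Let $\|v\|_*=\int_a^{s_1}|v(x)|e^{\Lambda(x-s_1)}dx$. As the weight is increasing and at most $1$, we deduce that
\begin{equation}\label{eq:below}
\|\rho\|_*\le C_1\big(|W(s_1)|+\|F\|_*\big),
\end{equation}
with $C_1$ independent of $\Lambda$. By \eqref{eq:above}, $|W(s_1)|\le2U/\tau$.

To bound $F$, we split $R\rho$ according to the parent size $y$. If $y>s>x$, then $|y-z|\,|x-z|\ge\tau(y-x)/2$. If $s>y>x$, then $|x-z|\ge y-x$. Therefore
\[
\|F\|_*\le\frac{\|u\|_1}\tau+\frac{2\vartheta(0)}\tau\,\|q\|_{L^1(x>s)}+\vartheta(\Lambda)\|\rho\|_* .
\]
We fix $\Lambda$ with $C_1\vartheta(\Lambda)\le1/2$. Then \eqref{eq:above} and \eqref{eq:below} give $\|\rho\|_*\le CU/\tau$, which completes the proof.
\end{proof}

\subsection{Three counterexamples}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{pr:ex}]
(i) Let $L=1$. For $m\ge2$, set
\[
B_m(x)=1+\frac m2\big(x^{-2}-1\big),\qquad k_m(y,x)=m\,x^{m-2}y^{1-m}.
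\]
These kernels conserve mass. The function $y^{1-m}B_m(y)$ is the derivative of $\frac12(y^{2-m}-y^{-m})$, so $\int_x^1k_m(y,x)B_m(y)\,dy=B_m(x)-1$. Hence $f(t,x)=e^{-t}\one_{x<1}$ solves \eqref{eq:frag} for every $m$.

\medskip\noindent
(ii) Let $X=[1/2,2]$ and $B(x)=x$. For $i=0,1$, let $E_i$ be the set of $y\in(1,2]$ with $\lfloor\log_2(y-1)\rfloor\equiv i$ modulo $2$. For $1<x<y$, put $k(y,x)=2/y$ if $x$ and $y$ belong to the same $E_i$, and $k(y,x)=0$ otherwise. For $x<\min(1,y)$, let $k(y,x)=c(y)$, where $c(y)\ge1$ is fixed by mass conservation. Define, for $y>1$,
\[
G_i(y)=\exp\Big(-2\int_y^2\frac{\one_{E_i}(w)}{w-1}\,dw\Big),\qquad
\psi_i(y)=\one_{E_i}(y)\,\frac{G_i(y)}{y-1},
\]
and $\psi_i(y)=0$ for $y\le1$. The function $G_i$ is comparable to $y-1$, so $\psi_i$ is bounded. Moreover $2\int_1^y\psi_i=G_i(y)$, which means that $H^*\psi_i=\psi_i$.

Given any $f_0>0$, some nonzero combination $\varphi$ of $\psi_0$ and $\psi_1$ satisfies $\int\varphi f_0=0$. Then $\int\varphi f(t)=0$ for all $t$. Let $\zeta\in C_c^\infty((1/2,1))$ be small and nonzero, with $\int x\zeta=0$. The kernel $\tilde k=k+\varphi(y)\zeta(x)/y$ is nonnegative, conserves mass, and gives the same solution.

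\medskip\noindent
(iii) Take a triplet of $\cC$ with $\min_\Delta k>0$, and times $t_1,\dots,t_n$. With $I_1$ and $I_2$ as in Section~\ref{sec:opt}, choose linearly independent $\varphi_0,\dots,\varphi_n\in C_c^\infty(I_2)$. Let $\tilde k=k+\sum_j\varphi_j(y)\zeta_j(x)$, where the $\zeta_j$ vanish to the right of $I_1$. As in \eqref{eq:duh},
\[
(\tilde f-f)(t_i)=\sum_{j=0}^nG_{ij}(H)\zeta_j,\qquad G_{ij}(z)=\int_0^{t_i}e^{-(t_i-t)z}\,m_{\varphi_j}(t)\,dt .
\]
The entire functions that are real on $\R$ form an integral domain. The $n\times(n+1)$ matrix $(G_{ij})$ therefore has a nonzero null vector $(w_j)$ made of such functions. Take $\zeta_j=w_j(H)\zeta$ with $\zeta\in C_c^\infty(I_1)$. These functions vanish to the right of $I_1$, and they are H\"older continuous because $H$ is bounded on $C^{0,\theta}(X)$. By construction $\tilde f(t_i)=f(t_i)$ on $X$ for all $i$.

It remains to ensure that $\tilde k\ne k$. Choose $j$ with $w_j\ne0$. The operator $w_j(H)-w_j(B)$ is bounded from $L^1$ to $L^\infty$, as is seen from the power series of $w_j$. So $\zeta_j\ne0$ if $\zeta$ is a narrow bump centred at a point $x\in I_1$ with $w_j(B(x))\ne0$. After multiplying $\zeta$ by a small constant, $\tilde k$ is positive on $\Delta$ and the new triplet is admissible.
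\end{proof}

\section*{Glossary}

\begin{tabular}{ll}
\hline
$B$, $k$ & Fragmentation rate and kernel\\
$X=[a,L]$, $(a,b)$ & Sizes on which the equation is posed, and observed sizes\\
$\cS$ & Sizes visited by the solution\\
$K$, $H=B-K$ & Gain operator, and the operator such that $\partial_tf=-Hf$\\
$\beta$, $\kappa$ & Kernel of $K$ in the normal form, and its value on the diagonal\\
$h(H)$, $h^\sharp$ & Smooth functional calculus, and almost analytic extension of $h$\\
$Q_zu$, $N_u(z)$ & Solution of \eqref{eq:Q}, and its mean on the interval $J$\\
$\cC$, $\cE$ & H\"older class of triplets, and discrepancy between the data\\
\hline
\end{tabular}

\end{document}
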